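\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\Ms}{\mathbb M^{d\times d}_{\mathrm{sym}}}
\newcommand{\Md}{\mathbb M^{d\times d}_{\mathrm D}}
\newcommand{\dev}{\mathrm D}
\newcommand{\rR}{\mathrm R}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathsf n}
\newcommand{\weaksto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Perfect plasticity in thermoelastic materials without viscosity}
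\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dynamic Prandtl--Reuss system, coupled with the heat equation through thermal expansion and plastic dissipation, has global energy-conserving weak solutions in dimensions two and three. The model has neither viscosity nor hardening. The data have finite energy, and the displacement is prescribed on the boundary of a Lipschitz domain. The flow rule holds, and the heat source is exactly the plastic dissipation measure, boundary slip included. The result covers linear thermal expansion with a superlinear heat conductivity, and Fourier's law with a thermal stress of growth less than $1/2$.

The solutions are strong limits of thermoviscoplastic evolutions as both viscosities vanish. The main step is to show that concentrations of plastic heating cannot feed high-frequency waves. Two counterexamples show what may go wrong without inertia, or with a temperature-dependent yield stress.
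\end{abstract}
\maketitle

\section{\bf Introduction}

The existence theory for isothermal perfect plasticity is well established. Quasistatic evolutions were constructed in \cite{Suq81} and recast as energetic solutions of a rate-independent system in \cite{DDM06}. For dynamic evolutions see \cite{AL87,BaM15}. Plastic flow, however, produces heat, and heat acts back on the body through thermal expansion. With both effects present, the analysis in several space dimensions has relied on viscosity.

\textsc{Roub\'\i\v cek} developed the thermodynamics of rate-independent processes in Kelvin--Voigt solids in \cite{Rou10}. This theory was applied to plasticity with hardening in \cite{BR11} and to perfect plasticity in \cite{Rou13}. A damping term plays the same role in \cite{BO16}. \textsc{Rossi} \cite{Ros18} solved a thermoviscoplastic system with viscosity in the stress and in the flow rule, and then removed viscosity and inertia by slowing down the loads. In that limit the thermal expansion is scaled to zero and the temperature becomes constant in space, so that it no longer affects the mechanics. As noted in \cite[Remark 2.1]{Ros18}, the analysis there needs a coercive viscosity tensor, unlike the isothermal one in \cite{DS14}.

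Without viscosity, one has had either to modify the heat equation, as in \cite{CR06}, or to relax the notion of solution. Solutions with defect measures were obtained in \cite{CMT24} for thermoelasticity and in \cite{COW25} for a Mr\'oz-type law. The closest result is due to \textsc{Owczarek} \cite{Owc26}, who treats dynamic perfect plasticity with linear thermal expansion, Fourier's law, and a temperature-dependent yield set that may collapse. His relaxed states satisfy an energy inequality and may carry a temperature defect. He shows that their defining conditions do not imply the flow rule.

In this paper we remove \emph{both} viscosities from the system of \cite{Ros18}, while keeping inertia, heat conduction and thermal expansion unscaled. The limit solves the inviscid equations with no defect. To our knowledge, this is the first existence theorem of this kind for multidimensional thermoplasticity.

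\subsection{The thermoplastic system}
In a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, we seek the absolute temperature $\teta$, the displacement $u$, and the elastic and plastic strains $e$ and $p$, with $E(u):=\frac12(\nabla u+\nabla u^\top)=e+p$ and $\tr p=0$, such that
\begin{subequations}\label{PDE}
\begin{align}
&\dot\teta-\dive(\kappa(\teta)\nabla\teta)=H+\rR(\dot p)-f(\teta)\dive\dot u,\label{heat}\\
&\ddot u-\dive\sigma=F,\qquad \sigma=\bbC e-f(\teta)I,\label{mom}\\
&\sigma_\dev\in\partial\rR(\dot p),\label{flow}\\
&u=w,\qquad \kappa(\teta)\nabla\teta\cdot\nu=0\qquad\text{on }\partial\Omega.\label{bc}
\end{align}
\end{subequations}
Here $\rR$ is the support function of the elastic domain $K$, and the density and heat capacity are normalized to one. Our assumptions include two model cases:
\begin{itemize}
\item[(A)] $f(\teta)=b\teta$ and $\kappa(\teta)\sim(1+\teta)^\mu$ with $\mu>1$;
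\item[(B)] $\kappa$ constant and $|f'(\teta)|\le C(1+\teta)^{a-1}$ with $a<\frac12$.
\end{itemize}
The growth condition in (A) is that of \cite[Theorem 1]{Ros18}, which follows \cite{FPR09,RR15}. We approximate \eqref{PDE} by
\begin{subequations}\label{VPDE}
\begin{align}
&\dot\teta-\dive(\kappa(\teta)\nabla\teta)=H+\xi-f(\teta)\dive\dot u,&&\xi:=\rR(\dot p)+\eps|\dot p|^2+\eps\bbD\dot e:\dot e,\label{vheat}\\
&\ddot u-\dive(\tau-f(\teta)I)=F,&&\tau:=\bbC e+\eps\bbD\dot e,\label{vmom}\\
&\tau_\dev\in\partial\rR(\dot p)+\eps\dot p,\label{vflow}
\end{align}
\end{subequations}
with the conditions \eqref{bc}. In case (A) this is the system of \cite{Ros18} for an isotropic thermal stress, with both viscosities multiplied by $\eps$. The limit $\eps\downarrow0$ raises two linked difficulties.
\begin{description}
\item[(1)] The dissipation $\xi$ is bounded only in $L^1$ and may concentrate on slip surfaces. To identify its limit and the flow rule, one needs strong convergence of $(\dot u,e)$, for which there is no compactness estimate.
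\item[(2)] The work of the thermal stress pairs $\nabla f(\teta)$ with $\dot u$. Both converge only weakly in $L^2$, and because of (1) the first may concentrate. For the defect $D(t)$ of mechanical energy, the Cauchy--Schwarz inequality gives only $D(t)\le C(\int_0^tD)^{1/2}$, which does not force $D=0$. In physical terms, tiny hot spots might act as heat engines and drive high-frequency waves.
\end{description}

\subsection{The vanishing-viscosity analysis}
\textbf{Theorem \ref{th:1}} states that \eqref{PDE} has global solutions, and \textbf{Theorem \ref{th:2}} that solutions of \eqref{VPDE} converge strongly to them along subsequences. The proof compares an upper and a lower energy estimate, as is customary for rate-independent systems \cite{DDM06,DS14}. The new part is a linear bound for the defect, based on three facts.
\begin{itemize}
\item[-] The velocity can concentrate where the temperature fails to converge only on \emph{thin} space-time sets, of dimension essentially $d-1$.
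\item[-] Plastic flow on a maximal thin set has no net effect on the limit plastic strain. Its dissipation is therefore in excess of the limit dissipation. We prove this with test functions carried along the characteristics of the pressure waves and reflected at the boundary.
\item[-] On such a set, the temperature gradient is controlled by this excess and by the velocity defect.
\end{itemize}
The choice of a maximal set is modeled on the biting lemma \cite{BC80}. Concentration on small sets was studied, in static settings, in \cite{Lar98} for gradients and in \cite{CO19} for plastic strains.

Compared with \cite{Ros18}, we assume a homogeneous material, an isotropic thermal stress, and Dirichlet conditions on the whole boundary. As in the limit passage of \cite{Ros18}, the set $K$ does not depend on $\teta$. Linear thermal expansion with constant conductivity is not covered, and we make no claim of uniqueness.

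\paragraph{\bf Plan of the paper.}
Section \ref{s:2} contains the assumptions and the main results, and Section \ref{s:3} treats the viscous system. In Section \ref{s:4} we prove the theorems using an estimate established in Section \ref{s:5}. Section \ref{s:6} presents the counterexamples. Three auxiliary lemmas are proved in the Appendix.

\begin{notation}
$\Ms$ and $\Md$ are the symmetric and the symmetric trace-free matrices, and $A_\dev$ is the deviatoric part of $A$. We set $Q_T:=(0,T)\times\Omega$. Open balls are denoted by $B_r(x)$ in $\R^d$ and by $B(z,r)$ in $\R^{1+d}$. Integrands defined on $\Omega$ are extended by zero, and we omit the Lebesgue measure from integrals. For an $\Md$-valued measure $\pi$ we write $\rR(\pi)$ for the measure $\rR(\mathrm d\pi/\mathrm d|\pi|)|\pi|$. Constants $c,C$ may change from line to line. They depend on the auxiliary level $L$ only when written $C_L$.
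\end{notation}

\section{\bf Main results}\label{s:2}

\subsection{Setup}\label{ss:setup}
\paragraph{\em The reference configuration.} $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded connected Lipschitz domain.

\paragraph{\em Elasticity and plastic dissipation.} The tensors $\bbC,\bbD$ are constant, symmetric and positive definite on $\Ms$, and
\[
\bbC A=\bbC_\dev A_\dev+k(\tr A)I,\qquad \bbC_\dev:\Md\to\Md,\quad k>0.
\]
The set $K\subset\Md$ is compact and convex, with $0$ in its interior. Hence $\rR(\pi):=\max_{s\in K}s:\pi$ satisfies $c|\pi|\le\rR(\pi)\le C|\pi|$.

\paragraph{\em Conductivity and thermal stress.} We assume $\kappa\in C^0([0,\infty))$, $f\in C^1([0,\infty))$, $f(0)=0$, and
\begin{equation}\label{growth}
\begin{gathered}
c_0(1+s)^\mu\le\kappa(s)\le c_1(1+s)^\mu,\qquad |f'(s)|\le c_1(1+s)^{a-1},\\
\text{with } c_0,c_1>0,\quad \mu\ge0,\quad 0<a\le1,\quad 2a<\mu+1.
\end{gathered}
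\end{equation}
We fix $\delta:=\min\{\frac16,\frac{\mu+1-2a}2\}$ and $\beta:=\frac{\mu+1-\delta}2$, so that $\beta>a$ and $\beta>\frac13$. With a temperature $\teta\ge0$ we associate
\[
Y:=(1+\teta)^\beta,\qquad \Gamma:=(1+\teta)^{a-\beta}|\nabla Y|\le|\nabla Y|.
\]
By \eqref{growth},
\begin{equation}\label{ptw}
|f(\teta)|\le C\min\{\teta,(1+\teta)^a\},\qquad |\nabla f(\teta)|\le C\Gamma,\qquad \kappa(\teta)|\nabla\teta|\le C(1+\teta)^{\beta+\delta}|\nabla Y|.
\end{equation}

\paragraph{\em External data.} For every $T>0$ we require
\begin{gather*}
F\in L^1(0,T;L^2(\Omega;\R^d)),\qquad 0\le H\in L^1(Q_T),\\
w\in W^{2,1}(0,T;L^2(\Omega;\R^d))\cap H^1(0,T;H^1(\Omega;\R^d)),\qquad \dive\dot w\in L^1(0,T;L^\infty(\Omega)).
\end{gather*}

\paragraph{\em Cauchy data.} We take $\teta_0>0$ with $\teta_0,\log\teta_0\in L^1(\Omega)$, and
\begin{gather*}
u_0\in w(0)+H^1_0(\Omega;\R^d),\qquad \dot u_0\in L^2(\Omega;\R^d),\qquad p_0\in L^2(\Omega;\Md),\\
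e_0:=E(u_0)-p_0,\qquad (\bbC e_0)_\dev\in K\ \text{ a.e. in }\Omega.
\end{gather*}
From now on we omit target spaces and use the abbreviations
\begin{gather*}
v:=\dot u-\dot w,\qquad U:=(v,e),\qquad A:=E(\dot w),\qquad g:=F-\ddot w-\nabla f(\teta),\\
\mathsf q(U):=\tfrac12|v|^2+\tfrac12\bbC e:e,\qquad \calQ(U):=\int_\Omega\mathsf q(U),\qquad U_0:=(\dot u_0-\dot w(0),e_0).
\end{gather*}

\subsection{Weak solvability concepts}
We first recall the classical $L^1$ theory of the heat equation. Extend $\kappa$ evenly to $\R$, let $\teta_0\in L^1(\Omega)$ and $j\in L^1(Q_T)$, and consider $\dot\teta-\dive(\kappa(\teta)\nabla\teta)=j$ with zero boundary flux. As bounded data converge to $(\teta_0,j)$ in $L^1$, the corresponding weak solutions converge in $C^0([0,T];L^1(\Omega))$ to the \emph{renormalized solution} $\teta$. It has the following properties.
\begin{itemize}
\item[(H1)] The map $(\teta_0,j)\mapsto\teta$ is order preserving and nonexpansive from $L^1(\Omega)\times L^1(Q_T)$ to $C^0([0,T];L^1(\Omega))$. It sends bounded sets to relatively compact subsets of $L^1(Q_T)$.
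\item[(H2)] $\|\nabla(1+|\teta|)^\beta\|^2_{L^2(Q_T)}\le C(\|\teta_0\|_{L^1}+\|j\|_{L^1})$, and $\kappa(\teta)\nabla\teta\in L^1(Q_T)$.
\item[(H3)] Let $\zeta\in W^{1,\infty}(\Omega)$ and $S\in C^2(\R)$ with $|S''(s)|\le C(1+|s|)^{-1-\delta}$. Then $\int_\Omega\zeta S(\teta)$ is absolutely continuous in time, and
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\zeta S(\teta)+\int_\Omega\kappa(\teta)\nabla\teta\cdot\nabla(\zeta S'(\teta))=\int_\Omega\zeta S'(\teta)j .
\]
\end{itemize}
See \cite{BG89,BlM97,BMR01}, whose proofs for Dirichlet conditions carry over to the zero flux condition, and \cite{AIMT08} for flux conditions.

\begin{definition}[Viscous solutions]\label{def:visc}
For $\eps\in(0,1]$, a \emph{viscous solution} is a quadruple $(\teta,u,e,p)$ attaining the Cauchy data and such that, for every $T>0$:
\begin{itemize}
\item[-] $u-w\in H^1(0,T;H^1_0(\Omega))\cap C^1([0,T];L^2(\Omega))$ and $e,p\in H^1(0,T;L^2(\Omega))$, with $E(u)=e+p$ and $\tr p=0$;
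\item[-] \eqref{vmom} holds in distributions and \eqref{vflow} almost everywhere;
\item[-] $\teta\ge0$, $f(\teta)\in L^2(Q_T)$, and $\teta$ is the renormalized solution of \eqref{vheat}.
\end{itemize}
\end{definition}

In the inviscid system, $p(t)$ is an $\Md$-valued measure on $\overline\Omega$. Kinematic admissibility then means
\begin{equation}\label{kin}
E\big((u-w)1_\Omega\big)=(e-E(w))1_\Omega+p\qquad\text{in }\mathcal D'(\R^d).
\end{equation}
This is the usual condition: $u\in\mathrm{BD}(\Omega)$, $E(u)=e+p$ in $\Omega$, and $p=(w-u)\odot\nu\,\mathcal H^{d-1}$ on $\partial\Omega$.

\begin{definition}[Weak energy solutions]\label{def:sol}
A \emph{weak energy solution} of \eqref{PDE} is a quadruple $(\teta,u,e,p)$ with the following properties for every $T>0$.
\begin{itemize}
\item[-] $\teta>0$ a.e., $\teta\in L^\infty(0,T;L^1(\Omega))$, and $Y,\log\teta\in L^2(0,T;H^1(\Omega))$.
\item[-] $u\in C^1([0,T];L^2(\Omega))$ and $e\in C^0([0,T];L^2(\Omega))$ attain the Cauchy data. Moreover $p(t)=p_0+\dot p([0,t]\times\cdot\,)$, where $\dot p$ is an $\Md$-valued Radon measure on $[0,\infty)\times\overline\Omega$.
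\item[-] \eqref{mom} holds in distributions. For every $t$, \eqref{kin} holds and $\sigma_\dev(t)=\bbC_\dev e_\dev(t)\in K$ a.e.
\item[-] For every $t$ we have the \emph{mechanical energy balance}
\begin{equation}\label{mech}
\calQ(U(t))+\rR(\dot p)([0,t]\times\overline\Omega)=\calQ(U_0)+\iint_{Q_t}(g\cdot v+\bbC e:A).
\end{equation}
\item[-] For every $\phi\in C^1_c([0,\infty)\times\overline\Omega)$ we have the \emph{heat equation}
\begin{equation}\label{wheat}
\begin{aligned}
\iint\big(\kappa(\teta)\nabla\teta\cdot\nabla\phi-\teta\dot\phi\big)
={}&\int_\Omega\teta_0\phi(0)+\int\phi\,\mathrm d\rR(\dot p)\\
&+\iint\big((H-f(\teta)\dive\dot w)\phi+v\cdot\nabla(f(\teta)\phi)\big).
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

For regular fields, \eqref{mech} says that the nonnegative quantity $\rR(\dot p)-\sigma_\dev:\dot p$ has zero integral. It is thus the standard weak form of \eqref{flow}, cf.\ \cite{DDM06}.

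\subsection{Existence and convergence results}

\begin{maintheorem}\label{th:1}
Under the assumptions of Section \ref{ss:setup}, system \eqref{PDE} has a weak energy solution on $[0,\infty)$ with two further properties.
\begin{enumerate}
\item For almost every $t$ it satisfies the total energy balance
\begin{equation}\label{total}
\calQ(U(t))+\int_\Omega\teta(t)=\calQ(U_0)+\int_\Omega\teta_0+\iint_{Q_t}\big((F-\ddot w)\cdot v+\sigma:A+H\big).
\end{equation}
\item The flow rule holds locally. If a superscript $\rho$ denotes mollification in space-time, then $\sigma_\dev^\rho:\dot p^\rho\to\rR(\dot p)$ in $\mathcal D'((0,\infty)\times\Omega)$ as $\rho\downarrow0$. The Lebesgue density $\dot p^{\rm ac}$ of $\dot p$ satisfies $\sigma_\dev\in\partial\rR(\dot p^{\rm ac})$ almost everywhere.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}\label{th:2}
Under the same assumptions, let $\eps_n\downarrow0$ and $0\le H_n\to H$ in $L^1(Q_T)$ for every $T$. Let $(\teta_n,u_n,e_n,p_n)$ be any viscous solutions corresponding to $(\eps_n,H_n)$. Then there are a subsequence and a solution $(\teta,u,e,p)$ as in Theorem \ref{th:1} such that, for every $T$,
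\[
\teta_n\to\teta\ \text{ in }L^1(Q_T),\qquad (\dot u_n,e_n)\to(\dot u,e)\ \text{ in }L^2(Q_T),\qquad \eps_n\iint_{Q_T}\big(|\dot e_n|^2+|\dot p_n|^2\big)\to0 .
\]
Moreover, $\dot p_n\weaksto\dot p$ and $\rR(\dot p_n)\weaksto\rR(\dot p)$ as Radon measures on $[0,\infty)\times\overline\Omega$.
\end{maintheorem}

\section{\bf Analysis of the thermoviscoplastic system}\label{s:3}

A viscous solution satisfies
\begin{equation}\label{first}
\dot v=\dive\tau+g,\qquad \dot e+\dot p=E(v)+A .
\end{equation}
Since $\tau:\dot p=\rR(\dot p)+\eps|\dot p|^2$, we obtain the local energy balance
\begin{equation}\label{locbal}
\partial_t\mathsf q(U)-\dive(\tau v)+\xi=g\cdot v+\tau:A .
\end{equation}
Test functions in \eqref{locbal} need not vanish on $\partial\Omega$, because $v$ does. In particular,
\begin{equation}\label{vmech}
\calQ(U(t))+\iint_{Q_t}\xi=\calQ(U_0)+\iint_{Q_t}(g\cdot v+\tau:A).
\end{equation}

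\subsection{A priori estimates}

\begin{proposition}\label{p:apriori}
Every viscous solution on $[0,T]$ satisfies
\begin{gather}
\sup_{[0,T]}\big(\calQ(U)+\|\teta\|_{L^1}\big)+\|\xi\|_{L^1(Q_T)}+\|Y\|_{L^2(0,T;H^1)}+\|\log\teta\|_{L^2(0,T;H^1)}\le C,\label{ap1}\\
\iint_{Q_T}(1+\teta)^{2\beta+2/3}\le C,\label{ap2}\\
|e_\dev|+|\tau-k(\tr e)I|\le C+C\sqrt{\eps\xi}\qquad\text{a.e. in }Q_T.\label{ap3}
\end{gather}
Furthermore, there is $J\ge0$ with $\|J\|_{L^1(Q_T)}\le C$ such that
\begin{equation}\label{ap4}
\int_{B_r(x)}|v(t)|^2\le\frac1r\int_{t-r}^t\int_{B_{2r}(x)}J\qquad\text{for }x\in\R^d,\ t\le T,\ 0<r\le\min\{t,1\}.
\end{equation}
The constant $C$ is independent of $\eps$. It depends on $f$ only through the constants in \eqref{growth}, and on $H$ only through $\|H\|_{L^1(Q_T)}$.
\end{proposition}

\begin{proof}
\textbf{First a priori estimate.} Use (H3) with $\zeta=1$, $S(0)=0$ and $S'(s)=1-(1+s)^{-\delta}$ for $s\ge0$. Then $S(s)\ge s/2-C$, $S''(\teta)\kappa(\teta)|\nabla\teta|^2\ge c|\nabla Y|^2$, and $|(fS')'(s)|\le C(1+s)^{a-1}$. Integrating the term with $\dive v$ by parts, we get
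\[
\frac12\|\teta(t)\|_{L^1}+c\iint_{Q_t}|\nabla Y|^2\le C+\iint_{Q_t}\big(\xi+C|v||\nabla Y|\big)+C\int_0^t\|\dive\dot w\|_{L^\infty}\|\teta\|_{L^1}.
\]
Add twice \eqref{vmech}, and use \eqref{ptw} and $|\tau:A|\le C|e||A|+\frac14\xi+C|A|^2$. The Young and Gronwall inequalities bound the first three terms in \eqref{ap1}, as well as $\|\nabla Y\|_{L^2(Q_T)}$. At each time $Y\le C$ on half of $\Omega$, so Poincar\'e's inequality bounds $Y$ in $L^2(0,T;H^1)$. Estimate \eqref{ap2} follows from
\begin{equation}\label{interp}
\int_\Omega(1+\teta)^{2\beta+2/3}\le\|Y\|_{L^6}^2\|1+\teta\|_{L^1}^{2/3}.
\end{equation}

\textbf{Second a priori estimate.} For $\eta\in(0,1)$ let $\ell:=\log(\eta+\teta)$. Both $f'(\teta)$ and $f(\teta)/(\eta+\teta)$ are bounded independently of $\eta$. Hence (H3) gives
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\ell\ge\int_\Omega\big(c_0|\nabla\ell|^2-C|v||\nabla\ell|-C|\dive\dot w|\big).
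\]
As $\ell\le\teta$, this bounds $\ell$ in $L^\infty(0,T;L^1)\cap L^2(0,T;H^1)$. Letting $\eta\downarrow0$ completes \eqref{ap1}.

\textbf{Third a priori estimate.} Estimate \eqref{ap3} follows from $\bbC_\dev e_\dev+\eps(\bbD\dot e)_\dev-\eps\dot p\in K$. For \eqref{ap4}, test \eqref{locbal} on $(t-r,t)$ by a cut-off with space-time gradient at most $C/r$, which equals $1$ on $\{t\}\times B_r(x)$ and vanishes at time $t-r$ and outside $B_{2r}(x)$. We may take $J=C(|v|^2+|e|^2+|\tau|^2+|A|^2+|g||v|)$.
\end{proof}

\subsection{Existence of viscous solutions}

\begin{proposition}\label{p:exist}
A viscous solution exists for every $\eps\in(0,1]$.
\end{proposition}

\begin{proof}
Fix $T$ and $\phi\in L^2(Q_T)$, and consider \eqref{vmom}--\eqref{vflow} with $\phi$ in place of $f(\teta)$. The flow rule reads $\eps\dot p=\tau_\dev-P_K\tau_\dev$, where $P_K$ is the projection onto $K$. The second equation in \eqref{first} becomes
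\[
\bbD^{-1}\tau+\tau_\dev-P_K\tau_\dev=\eps(E(v)+A)+\bbD^{-1}\bbC e .
\]
The left-hand side is a Lipschitz and strongly monotone function of $\tau$, and so is its inverse. We thus have a strongly monotone parabolic equation for $v$, coupled with the ordinary differential equation $\eps\bbD\dot e=\tau-\bbC e$. Monotone operator theory and the contraction principle give a unique solution. The map $\phi\mapsto(\nabla v,\dot e,\dot p)$ is Lipschitz in $L^2(Q_T)$.

Let $\teta$ be the renormalized solution with $j=H+\xi-\phi\dive\dot u$, and set $\mathcal T(\phi):=f(\teta^+)$. By (H1), (H2), and \eqref{interp} applied to $|\teta|$, the map $\mathcal T$ is continuous and compact on $L^2(Q_T)$.

Suppose that $\phi=\lambda\mathcal T(\phi)$ with $\lambda\in[0,1]$. Then $j\ge0$ on $\{\teta<0\}$. Using (H3) with a convex $S\ge0$ that vanishes exactly on $[0,\infty)$, we get $\teta\ge0$. So we have a viscous solution for the thermal stress $\lambda f$, and Proposition \ref{p:apriori} bounds $\phi$ in $L^2(Q_T)$ uniformly in $\lambda$. Schaefer's theorem yields a fixed point. The constraint on $(\bbC e_0)_\dev$ has not been used, so we can restart from time $T$ and iterate.
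\end{proof}

\section{\bf Proof of Theorems \ref{th:1} and \ref{th:2}}\label{s:4}

In this section and the next we work with the sequence of Theorem \ref{th:2}. We write $f_n:=f(\teta_n)$ and
\[
\Lambda_n:=\xi_n+|\nabla Y_n|^2+|v_n|^2 .
\]
Let $S\in C^2(\R)$ with $S'$ compactly supported, and set $y_n:=S(\teta_n)$ and $b_n:=S'(\teta_n)f_n$. By (H3),
\begin{equation}\label{renorm}
\dot y_n-\dive\big(\kappa(\teta_n)\nabla y_n-b_nv_n\big)=m_n
\end{equation}
with zero boundary flux. Here
\[
m_n:=S'(\teta_n)(H_n+\xi_n-f_n\dive\dot w)+v_n\cdot\nabla b_n-S''(\teta_n)\kappa(\teta_n)|\nabla\teta_n|^2
\]
is bounded in $L^1(Q_T)$ by \eqref{ap1}.

\subsection{Compactness and the energy defect}

\begin{lemma}[Compactness]\label{l:comp}
Along a subsequence, the following hold for every $T$.
\begin{enumerate}
\item $\teta_n\to\teta$ in $L^1(Q_T)$ and a.e. Moreover $Y_n\to Y$ and $f_n\to f(\teta)$, strongly in $L^2(Q_T)$ and weakly in $L^2(0,T;H^1)$.
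\item $U_n\weaksto U=(v,e)$ in $L^\infty(0,T;L^2)$, and $\calQ(U_n-U)\weaksto D\ge0$ in $L^\infty(0,T)$.
\item $(\dot p_n,\xi_n,\Lambda_n)\weaksto(\dot p,\xi,\Lambda)$ as Radon measures on $[0,\infty)\times\overline\Omega$, with $\xi\ge\rR(\dot p)$.
\item $W_n(t):=\iint_{Q_t}\nabla f_n\cdot(v_n-v)\to W(t)$ uniformly on $[0,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{renorm} and the Aubin--Lions lemma \cite[Corollary 4]{Sim87}, $S(\teta_n)$ is relatively compact in $L^2(Q_T)$ for each $S$ as above. Together with \eqref{ap1}--\eqref{ap2} this gives (1). Items (2) and (3) follow from \eqref{ap1} and the lower semicontinuity of convex functions of measures. Item (4) follows from $|W_n(t)-W_n(s)|\le C|t-s|^{1/2}$.
\end{proof}

The limit $\teta$ has the regularity required in Definition \ref{def:sol}. Since $\eps_n(\dot e_n,\dot p_n)\to0$ in $L^2(Q_T)$, we have $(\bbC e)_\dev\in K$ a.e., and
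\[
\dot v=\dive\bbC e+g,\qquad g\in L^1(0,T;L^2).
\]
In particular, $v$ is weakly continuous in $L^2$ and attains its initial value. Define $u$ by $\dot u=v+\dot w$ and $u(0)=u_0$, and set $p(t):=p_0+\dot p([0,t]\times\cdot\,)$. Then \eqref{kin} holds for a.e.\ $t$. It holds for every $t$ once we choose the weakly right-continuous representative of $e$. This representative has $e(0)=e_0-\pi_0$, where $\pi_0:=\dot p(\{0\}\times\cdot\,)\in L^2(\Omega)$.

We introduce
\begin{gather*}
\mathcal B(t):=\calQ(U(t))+\rR(\dot p)([0,t]\times\overline\Omega)-\calQ(U_0)-\iint_{Q_t}(g\cdot v+\bbC e:A),\\
X(t):=(\xi-\rR(\dot p))([0,t]\times\overline\Omega)\ge0,\qquad Z(t):=\int_0^tD .
\end{gather*}
Thus $X$ is the excess dissipation, and $\limsup_n\|v_n-v\|^2_{L^2(Q_t)}\le2Z(t)$. Passing to the limit in \eqref{vmech} gives
\begin{equation}\label{defect}
\mathcal B(t)+D(t)+X(t)=-W(t)\qquad\text{for a.e. }t.
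\end{equation}

\begin{lemma}[Lower energy estimate]\label{l:lower}
We have $\mathcal B\ge0$ a.e. If $\mathcal B=0$ a.e., then $U\in C^0([0,\infty);L^2)$ and $U(0)=U_0$.
\end{lemma}

\begin{proof}
Let $U^h(t):=\frac1h\int_t^{t+h}U$, define $g^h$ and $A^h$ likewise, and set $\pi^h(t):=(p(t+h)-p(t))/h$. By \eqref{kin},
\[
E(v^h1_\Omega)=(\dot e^h-A^h)1_\Omega+\pi^h.
\]
For $s\in L^2(\Omega;\Ms)$ with $\dive s\in L^2(\Omega)$, put
\[
\langle s,\pi^h\rangle:=-\int_\Omega\big(\dive s\cdot v^h+s:(\dot e^h-A^h)\big).
\]
For every $l>0$ we have $\dive\bbC e^l=\dot v^l-g^l\in L^2(\Omega)$ and $(\bbC e^l)_\dev\in K$. Lemma \ref{l:dual} therefore gives
\begin{equation}\label{hill}
\langle\bbC e^l,\pi^h\rangle\le\rR(\pi^h)(\overline\Omega).
\end{equation}
In particular $\gamma_h:=\rR(\pi^h)(\overline\Omega)-\langle\bbC e^h,\pi^h\rangle\ge0$. Differentiating $\calQ(U^h)$, we find
\begin{equation}\label{avg}
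\calQ(U^h(t))+\int_0^t\rR(\pi^h)(\overline\Omega)=\calQ(U^h(0))+\int_0^t\gamma_h+\iint_{Q_t}(g^h\cdot v^h+\bbC e^h:A^h).
\end{equation}
The second term on the left is at most $\rR(\dot p)((0,t+h]\times\overline\Omega)$. As $h\downarrow0$ we have $U^h(0)-U_0\rightharpoonup(0,-\pi_0)$. Since $\bbC e_0:\pi_0\le\rR(\pi_0)$, it follows that
\[
\calQ(U^h(0))\ge\calQ(U_0)+\calQ(U^h(0)-U_0)-\rR(\dot p)(\{0\}\times\overline\Omega)-o(1).
\]
At every Lebesgue point $t$ of $U$, \eqref{avg} now yields
\begin{equation}\label{Bpos}
\mathcal B(t)\ge\limsup_{h\downarrow0}\Big(\calQ(U^h(0)-U_0)+\int_0^t\gamma_h\Big)\ge0 .
\end{equation}

The same differentiation, combined with \eqref{hill}, gives
\[
\frac{\mathrm d}{\mathrm dt}\calQ(U^h-U^l)\le\gamma_h+\gamma_l+\int_\Omega\big((g^h-g^l)\cdot(v^h-v^l)+\bbC(e^h-e^l):(A^h-A^l)\big).
\]
If $\mathcal B=0$ a.e., then \eqref{Bpos} shows that $U^h(0)\to U_0$ and that $(U^h)$ is a Cauchy family in $C^0([0,T];L^2)$ for every $T$.
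\end{proof}

The next estimate is the core of the paper. It is proved in Section \ref{s:5}.

\begin{proposition}\label{p:key}
For every $T$ there is $C$ such that
\[
|W(t)|\le C\sqrt{Z(t)\,(Z(t)+X(t))}\qquad\text{for a.e. }t\in(0,T).
\]
\end{proposition}

\subsection{Passage to the limit}
By Proposition \ref{p:exist}, Theorem \ref{th:1} follows from Theorem \ref{th:2}, which we now prove.

\emph{Step 1: the defects vanish.} From \eqref{defect}, Proposition \ref{p:key} and Young's inequality,
\[
\mathcal B(t)+D(t)+\tfrac12X(t)\le C\int_0^tD\qquad\text{for a.e. }t\in(0,T).
\]
All three terms on the left are nonnegative, so they vanish by Gronwall's lemma. Hence $U_n\to U$ in $L^2(Q_T)$ and $\xi=\rR(\dot p)$.

\emph{Step 2: the mechanical energy balance.} By Lemma \ref{l:lower}, $U$ is continuous and $U(0)=U_0$. By \eqref{kin}, $\dot p$ has no mass on time slices. Thus $\mathcal B$ is continuous, and \eqref{mech} and the stress constraint hold for every $t$. Every weak$^*$ limit point of $\rR(\dot p_n)$ lies between $\rR(\dot p)$ and $\xi$. Therefore $\rR(\dot p_n)\weaksto\rR(\dot p)$, and the viscous part of $\xi_n$ tends to zero in $L^1(Q_T)$.

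\emph{Step 3: the heat equation.} By (H3) with $S(s)=s$, the viscous solutions satisfy \eqref{wheat} with $H_n,\xi_n$ in place of $H,\rR(\dot p)$. The flux $\kappa(\teta_n)\nabla\teta_n$ is $\nabla Y_n$ times a continuous function of $\teta_n$. This function converges strongly in $L^2$, by \eqref{ptw}, \eqref{ap2} and $\delta<\frac13$. The term $v_n\cdot\nabla(f_n\phi)$ passes to the limit because $v_n$ converges strongly. This proves \eqref{wheat}. Taking $\phi=\phi(t)$ and adding \eqref{mech} gives \eqref{total}.

\emph{Step 4: the local flow rule.} By Step 1 we may pass to the limit in \eqref{locbal}:
\[
\partial_t\mathsf q(U)-\dive(\bbC e\,v)+\rR(\dot p)=g\cdot v+\bbC e:A\qquad\text{in }\mathcal D'((0,\infty)\times\Omega).
\]
The mollified fields solve $\dot v^\rho=\dive\bbC e^\rho+g^\rho$ and $\dot e^\rho+\dot p^\rho=E(v^\rho)+A^\rho$. So they satisfy the same identity with $\sigma_\dev^\rho:\dot p^\rho$ in place of $\rR(\dot p)$. Letting $\rho\downarrow0$ shows that $\sigma_\dev^\rho:\dot p^\rho\to\rR(\dot p)$ in distributions. By Jensen's inequality,
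\[
0\le\rR(\dot p^\rho)-\sigma_\dev^\rho:\dot p^\rho\le(\rR(\dot p))^\rho-\sigma_\dev^\rho:\dot p^\rho .
\]
The middle term thus tends to zero in $L^1_{\rm loc}$. Its pointwise limit is $\rR(\dot p^{\rm ac})-\sigma_\dev:\dot p^{\rm ac}$, which must vanish a.e. Since $\sigma_\dev\in K$, this means that $\sigma_\dev\in\partial\rR(\dot p^{\rm ac})$. \qed

\section{\bf Concentration on thin sets: proof of Proposition \ref{p:key}}\label{s:5}

Fix $0<t_0<t_1<T$ such that $\Lambda$ has no mass on $\{t_0,t_1\}\times\overline\Omega$. This excludes only countably many times. Set $Q':=(t_0,t_1)\times\Omega$, $Z:=Z(t_1)$ and $X:=X(t_1)$.

\begin{definition}
Let $\alpha\in(0,1]$. A sequence of measurable sets $O_n\subset\R^{1+d}$ is \emph{$\alpha$-thin} if each $O_n$ is covered by countably many balls with radii $\rho_j=\rho_{j,n}$ such that $\sum_j\rho_j^{d-1+\alpha}\to0$ as $n\to\infty$.
\end{definition}

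The union of two $\alpha$-thin sequences is $\alpha$-thin. An $\alpha$-thin sequence has $|O_n|\to0$, and is $\alpha'$-thin for every $\alpha'\in[\alpha,1]$.

\subsection{Reduction to thin sets}

\begin{lemma}\label{l:red}
For every $\alpha\in(0,\frac12]$ there is an $\alpha$-thin sequence $N_n\subset Q'$ such that, with $C$ independent of $\alpha$,
\[
|W(t_1)-W(t_0)|\le CZ+\sqrt{2Z}\,\liminf_n\|\nabla f_n\|_{L^2(N_n)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: where the temperatures are close.} We use the truncation argument of \cite{BM92}. Fix $L\ge1$. Let $S'(s)=h(s)(1+s)^{-1/2}$ for $s\ge0$, where $h\in C^1$, $0\le h\le1$, $h=1$ on $[0,L+1]$, and $h$ vanishes exactly on $[L+2,\infty)$. In \eqref{renorm} we may replace $\kappa(\teta_n)$ by $k_n:=\kappa(\min\{\teta_n,L+2\})$. Both $k_n$ and $b_n$ are uniformly continuous functions of $y_n$, with some modulus $\omega_L$. Since $2a-1<\mu$, we have $b_n^2\le Ck_n$.

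Test the difference of \eqref{renorm} for the indices $n$ and $l$ by the truncation of $y_n-y_l$ at the levels $\pm\eta$. The time derivative gives a nonnegative contribution, because the initial data agree. After Young's inequality,
\[
\iint_{Q_{t_1}\cap\{|y_n-y_l|<\eta\}}k_n|\nabla(y_n-y_l)|^2\le C\|v_n-v_l\|_{L^2(Q_{t_1})}^2+C_L(\eta+\omega_L(\eta)).
\]
As $l\to\infty$, we have $y_l\to y:=S(\teta)$ a.e.\ and $\nabla y_l\rightharpoonup\nabla y$. Lower semicontinuity gives
\[
\limsup_n\iint_{Q_{t_1}\cap\{|y_n-y|<\eta\}}k_n|\nabla(y_n-y)|^2\le CZ+C_L(\eta+\omega_L(\eta)).
\]
Choose $\eta'\in(0,\frac12)$ so small that $\teta_n<L+1$ and $|y_n-y|<\eta$ on
\[
E^1_n:=Q'\cap\{\teta<L,\ |Y_n-Y|<\eta'\}.
\]
On this set $\nabla f_n=\iota(\teta_n)\nabla y_n$, where $\iota(s):=f'(s)\sqrt{1+s}$ satisfies $\iota^2\le C\kappa$. Also $(\iota(\teta_n)-\iota(\teta))\nabla y\,1_{E_n^1}\to0$ in $L^2$ by dominated convergence. Hence
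\begin{equation}\label{E1}
\limsup_n\|\nabla f_n-\nabla f(\teta)\|^2_{L^2(E_n^1)}\le CZ+C_L(\eta+\omega_L(\eta)).
\end{equation}
On $E_n^2:=Q'\cap\{\teta\ge L,\ |Y_n-Y|<\eta'\}$ we have $Y_n\ge Y/2$. By \eqref{ptw} and \eqref{ap1},
\begin{equation}\label{E2}
\|\nabla f_n-\nabla f(\teta)\|_{L^2(E_n^2)}\le CL^{a-\beta}.
\end{equation}

\emph{Step 2: where they are not.} Let $r_n:=\|Y_n-Y\|_{L^2(Q_T)}+1/n\to0$ and
\[
N_n:=\Big\{(t,x)\in Q':\ \int_{B_r(x)}|v_n(t)|^2>r^{d-2+\alpha/2}\ \text{ for some }r\in(0,2r_n]\Big\}.
\]
For such $(t,x)$ and $r$, and large $n$, \eqref{ap4} gives $\iint_{B((t,x),3r)}J_n\ge r^{d-1+\alpha/2}$. By Vitali's lemma, $N_n$ has a covering with $\sum_j\rho_j^{d-1+\alpha}\le Cr_n^{\alpha/2}$. So $(N_n)$ is $\alpha$-thin.

For fixed $t\in(t_0,t_1)$, let $V:=|v_n(t)|^21_{Q'\setminus N_n}(t,\cdot)$. Then $\int_{B_r(x)}V\le Cr^{d-2+\alpha/2}$ for all $x\in\R^d$ and $r\le r_n$. Lemma \ref{l:trace}, applied to $Y_n(t)-Y(t)$ and integrated in time, shows that
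\[
\iint_{Q'\setminus N_n}|v_n|^2|Y_n-Y|^2\to0 .
\]
The set $E_n^3:=Q'\cap\{|Y_n-Y|\ge\eta'\}$ has vanishing measure. We conclude that
\begin{equation}\label{E3}
\|v_n-v\|_{L^2(E_n^3\setminus N_n)}\to0,\qquad \|\nabla f(\teta)\|_{L^2(E^3_n)}\to0 .
\end{equation}

\emph{Step 3: conclusion.} We have
\[
W(t_1)-W(t_0)=\lim_n\iint_{Q'}(\nabla f_n-\nabla f(\teta))\cdot(v_n-v).
\]
Split $Q'$ into $E_n^1$, $E_n^2$, $E_n^3\setminus N_n$ and $E_n^3\cap N_n$, and apply the Cauchy--Schwarz inequality with \eqref{E1}--\eqref{E3}. Finally let $\eta\downarrow0$ and then $L\to\infty$.
\end{proof}

Next we enlarge $N_n$ until no further thin set carries much of $\Lambda_n$. Define
\[
m(\alpha):=\sup\Big\{\limsup_n\iint_{O_n}\Lambda_n:\ O_n\subset Q',\ (O_n)\text{ is $\alpha$-thin}\Big\}.
\]
This function is bounded and nondecreasing, so it has a limit as $\alpha\downarrow0$. Given $\lambda\in(0,1)$, choose $\alpha\le\frac12$ with $m(2\alpha)<m(\alpha)+\lambda$. There is then an $\alpha$-thin sequence with $N_n\subset O_n\subset Q'$ such that, along a subsequence, $\iint_{O_n}\Lambda_n>m(2\alpha)-\lambda$. From now on we work along this subsequence. By the definition of $m(2\alpha)$ and the choice of $t_0,t_1$,
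\begin{equation}\label{sat}
\limsup_n\iint_{O'_n\setminus O_n}\Lambda_n\le\lambda\qquad\text{for every $2\alpha$-thin sequence }O_n'\subset(t_0-o(1),t_1+o(1))\times\R^d .
\end{equation}
The constants in the next two lemmas do not depend on $\lambda$ or $\alpha$.

\subsection{The dissipation on thin sets}

\begin{lemma}\label{l:diss}
We have $\limsup_n\iint_{O_n}\xi_n\le X+C\lambda$.
\end{lemma}

\begin{proof}
Take a subsequence that realizes the upper limit and along which $\dot p_n1_{O_n}\weaksto q$ and $\xi_n1_{O_n}\weaksto\xi'$. Both measures are supported in $\overline{Q'}$. Lower semicontinuity, applied to $\dot p_n(1-1_{O_n})$, gives
\[
\xi-\xi'\ge\rR(\dot p-q)\ge\rR(\dot p)-C|q| .
\]
It therefore suffices to prove that $|q|(\overline{Q'})\le C\lambda$.

\emph{Step 1: localization.} Near each boundary point, $\partial\Omega$ is a Lipschitz graph in every direction of an open cone. So we can cover $\overline\Omega$ by finitely many balls $\mathcal V$, and choose for each of them finitely many unit vectors $\nn$, such that:
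\begin{itemize}
\item[-] the matrices $\nn\otimes\nn$ span $\Ms$;
\item[-] for each $\nn$, the possibly empty set $\partial\Omega\cap\mathcal V$ lies in a Lipschitz graph $\{x\cdot\nn=\gamma(x')\}$, where $x':=x-(x\cdot\nn)\nn$.
\end{itemize}
Fix $\mathcal V$ and $\nn$. It is enough to show that
\begin{equation}\label{goal}
\Big|\int\zeta\,\mathrm d(q\nn\cdot\nn)\Big|\le C\lambda\qquad\text{for all }\zeta\in C_c^\infty((0,T)\times\mathcal V)\text{ with }|\zeta|\le1 .
\end{equation}
The reflection $\Pi(t,x):=(t,x+2(\gamma(x')-x\cdot\nn)\nn)$ is a bi-Lipschitz, measure-preserving involution. It fixes the graph and reverses $\partial_\nn$. Set
\[
c_*:=\sqrt{kd},\qquad \partial^\pm:=\partial_t\pm c_*\partial_\nn .
\]

\emph{Step 2: characteristic tubes.} Cover $O_n$ by balls that meet $O_n$ and satisfy $\sum_j\rho_j^{d-1+\alpha}\to0$. Those with $\rho_j<\eps_n$ have total volume $o(\eps_n)$. Since $\eps_n\|\dot p_n\|_{L^2}^2\le C$, the integral of $|\dot p_n|$ over their union tends to zero. We discard them, which leaves finitely many balls. For each remaining ball we add a ball of comparable radius that contains its image under $\Pi$.

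Let $P$ be the orthogonal projection of $\R^{1+d}$ onto the line spanned by $(1,c_*\nn)$. Define $\chi_n^+$ as the maximum, over all these balls $B(z_j,\rho_j)$, of the functions
\[
z\mapsto\min\Big\{1,\ \Big(2-\frac{|(\mathrm{Id}-P)(z-z_j)|}{\rho_j}\Big)^+,\ \Big(2-\frac{|P(z-z_j)|}{\rho_j^{1-\alpha}}\Big)^+\Big\},
\]
and let $\chi_n^-:=\chi_n^+\circ\Pi$. Both functions equal $1$ on the retained balls, and they coincide on $\partial\Omega\cap\mathcal V$.

The $j$-th function is supported in a tube of volume at most $C\rho_j^{d+1-\alpha}$. Its gradient is at most $C/\rho_j$, while its derivative $\partial^+$ is at most $C\rho_j^{\alpha-1}$. Moreover, $\partial^-\chi_n^-=(\partial^+\chi_n^+)\circ\Pi$. Since $\eps_n\le C\rho_j$ and $\alpha\le\frac12$, we obtain
\begin{equation}\label{tubes}
\begin{gathered}
\|\partial^\pm\chi_n^\pm\|_{L^2}^2\le C\sum_j\rho_j^{d-1+\alpha}\to0,\\
\|\nabla_{t,x}\chi_n^\pm\|_{L^1}+\eps_n\|\nabla_{t,x}\chi^\pm_n\|_{L^2}^2\le C\sum_j\rho_j^{d-\alpha}\to0 .
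\end{gathered}
\end{equation}
The $j$-th tube is covered by $C\rho_j^{-\alpha}$ balls of radius $\rho_j$. Hence the sets $O_n':=\{\chi_n^++\chi_n^->0\}$ form a $2\alpha$-thin sequence, to which \eqref{sat} applies.

\emph{Step 3: cancellation.} Put $\phi^\pm:=\zeta\chi_n^\pm$ and
\[
\phi:=\frac{\phi^++\phi^-}2,\qquad\psi:=\frac{\phi^+-\phi^-}{2c_*}.
\]
Then $\psi=0$ on $\partial\Omega$. Test the two equations in \eqref{first} by $\psi\nn$ and $\phi\,\nn\otimes\nn$, respectively, and add them. With $\Sigma_n:=\tau_n-k(\tr e_n)I$, the result is
\begin{equation}\label{riemann}
\begin{aligned}
\iint\phi\,\dot p_n\nn\cdot\nn={}&\iint\Big(\frac{\tr e_n}d\,(\partial_t\phi+c_*^2\partial_\nn\psi)-v_n\cdot\nn\,(\partial_\nn\phi+\partial_t\psi)\Big)\\
&+\iint\big(\partial_t\phi\,(e_n)_\dev\nn\cdot\nn+\Sigma_n\nn\cdot\nabla\psi\big)+\iint\big(\phi\,A\nn\cdot\nn-\psi\,g_n\cdot\nn\big).
\end{aligned}
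\end{equation}
The coefficients in the first integral are
\[
\partial_t\phi+c_*^2\partial_\nn\psi=\tfrac12(\partial^+\phi^++\partial^-\phi^-),\qquad
\partial_\nn\phi+\partial_t\psi=\tfrac1{2c_*}(\partial^+\phi^+-\partial^-\phi^-).
\]
They tend to zero in $L^2$ by \eqref{tubes} and $|O_n'|\to0$, so the first integral tends to zero. So does the second, by \eqref{ap3} and \eqref{tubes}. So does the third, because $A$ and $g_n$ are equi-integrable.

Thus the left-hand side of \eqref{riemann} tends to zero. Since $|\phi|\le1$, and $\phi=\zeta$ on the retained balls, we get
\[
\Big|\int\zeta\,\mathrm d(q\nn\cdot\nn)\Big|\le\limsup_n\iint_{O_n'\setminus O_n}|\dot p_n|\le C\lambda
\]
by \eqref{sat}. This is \eqref{goal}.
\end{proof}

\subsection{The temperature gradient on thin sets}

\begin{lemma}\label{l:grad}
For every $L\ge1$,
\[
\limsup_n\iint_{O_n}\Gamma_n^2\le C\Big(Z+\limsup_n\iint_{O_n}\xi_n\Big)+CL^{2a-2\beta}+C_L\sqrt\lambda .
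\]
\end{lemma}

\begin{proof}
We prove a Caccioppoli inequality relative to a time-dependent local mean, and then sum over a covering. In Steps 1 and 2 we drop the index $n$.

\emph{Step 1: a local identity.} Let $B_r$ be a small ball centered in $\Omega$. Take a Lipschitz function $\zeta$ with $1_{B_r}\le\zeta\le1_{B_{2r}}$ and $|\nabla\zeta|^2\le Cr^{-2}\zeta$. A bar will denote the mean over $\Omega$ with weight $\zeta$. As $\Omega$ is Lipschitz, we have $\int_\Omega\zeta\ge cr^d$, and there is $M=M(\Omega)\ge2$ for which the Sobolev--Poincar\'e inequality
\begin{equation}\label{SP}
\|y-\bar y\|_{L^3(\Omega\cap B_{2r})}\le Cr^{1-d/3}\|\nabla y\|_{L^{3/2}(\Omega\cap B_{Mr})}
\end{equation}
holds. Let $\Phi\in C^2$ vanish on $[2L,\infty)$ and satisfy $0\le\Phi''(s)\le(1+s)^{-1-\delta}$ for $s\ge0$, with equality on the right for $s\le L$. Then $|\Phi'|\le1/\delta$ on $[0,\infty)$. Set
\[
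\psi:=\Phi'(\teta)-\Phi'(\bar\teta),\qquad \mathcal F(t):=\int_\Omega\zeta\big(\Phi(\teta)-\Phi(\bar\teta)\big).
\]
Using (H3) with $S=\Phi$ and with $S(s)=s$, we find
\[
\begin{aligned}
\dot{\mathcal F}+\int_\Omega\zeta\Phi''(\teta)\kappa(\teta)|\nabla\teta|^2
={}&\int_\Omega\zeta\psi\,(H+\xi-f(\teta)\dive\dot w)\\
&+\int_\Omega\big(v\cdot\nabla(\zeta\psi f(\teta))-\psi\kappa(\teta)\nabla\teta\cdot\nabla\zeta\big).
\end{aligned}
\]
We have $|\psi|\le C$ and $|\nabla(\psi f(\teta))|\le C\Gamma$, with constants independent of $L$. Let
\[
G:=H+\xi+|f(\teta)\dive\dot w|+|v|\Gamma,\qquad \mathcal I:=\int_\Omega|\nabla\zeta|^2\psi^2(1+\teta)^{2\beta+2\delta}.
\]
By \eqref{ptw} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cacc}
\dot{\mathcal F}+c\int_{B_r\cap\{\teta\le L\}}|\nabla Y|^2\le C\int_{B_{2r}}G+C\,\mathcal I^{1/2}\Big(\int_{B_{2r}}\big(|\nabla Y|^2+|v|^2\big)\Big)^{1/2}.
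\end{equation}

\emph{Step 2: the error terms.} Let $\Theta:=|Y-(1+\bar\teta)^\beta|$. We claim that
\begin{equation}\label{Theta}
\|\Theta\|_{L^3(\Omega\cap B_{2r})}\le Cr^{1-d/3}\|\nabla Y\|_{L^{3/2}(\Omega\cap B_{Mr})}.
\end{equation}
Indeed, $(1+\bar\teta)^\beta$ is the weighted power mean of $Y$ with exponent $1/\beta<3$. If $\beta\le1$, Minkowski's inequality shows that it differs from $\bar Y$ by at most the weighted $L^3$ mean of $|Y-\bar Y|$. If $\beta>1$, it lies between $\bar Y-\beta\,\overline{|Y-\bar Y|}$ and $\bar Y$. This follows from $(Y/\bar Y)^{1/\beta}\ge1-|Y/\bar Y-1|$ and the Bernoulli and Jensen inequalities. In both cases \eqref{SP} gives \eqref{Theta}.

Next we observe that
\begin{equation}\label{three}
|\Phi(\teta)-\Phi(\bar\teta)|+|\psi|Y\le C_L\Theta,\qquad\int_{\{\psi\ne0\}}\zeta(1+\teta)\le C_Lr^d .
\end{equation}
For the first bound, note that $\Phi(\teta)$ and $\Phi'(\teta)$ are Lipschitz functions of $Y$. This settles the term with $\Phi$, and the term $|\psi|Y$ where $\teta\le4L$. Where $\teta>4L$, we can have $\psi\neq0$ only if $\bar\teta<2L$, and then $Y\le C\Theta$. The second bound is immediate if $\bar\teta<2L$. Otherwise, $\psi\ne0$ forces $\teta<2L$.

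Since $2\delta\le\frac13$, H\"older's inequality and \eqref{Theta}--\eqref{three} yield
\begin{gather}
\mathcal I\le C_Lr^{-2}\int_{\{\psi\ne0\}}\big(\zeta(1+\teta)\big)^{1/3}\Theta^2\le C_Lr^{-d/3}\|\nabla Y\|^2_{L^{3/2}(\Omega\cap B_{Mr})},\label{Ibound}\\
|\mathcal F|\le C_Lr^{1+d/2}\|\nabla Y\|_{L^2(\Omega\cap B_{Mr})}.\label{Fbound}
\end{gather}

\emph{Step 3: summation.} Let $B(z_i,r_i)$, with $z_i=(s_i,x_i)$, be the covering of $O_n$ from Lemma \ref{l:cover}. Let $\widehat B_i$, $O_n'=\bigcup_i\widehat B_i$ and $\eta_n\to0$ be as in that lemma. Write \eqref{cacc} for $B_{r_i}(x_i)$. Multiply it by a time cut-off that equals $1$ for $|t-s_i|\le r_i$, vanishes for $|t-s_i|\ge2r_i$, and has slope at most $1/r_i$. Then integrate in time.

The time slices $O_n(t)$ of $O_n$ have measure at most $C\eta_nr_i^d$ inside $\widehat B_i$. So \eqref{Ibound} and H\"older's inequality give
\[
\mathcal I\le C_L\int_{B_{Mr_i}(x_i)\setminus O_n(t)}|\nabla Y_n|^2+C_L\eta_n^{1/3}\int_{B_{Mr_i}(x_i)}|\nabla Y_n|^2 .
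\]
By \eqref{Fbound}, the term $\dot{\mathcal F}$ contributes at most $C_L|\widehat B_i|^{1/2}\|\nabla Y_n\|_{L^2(\widehat B_i)}$. We sum over $i$, using the bounded overlap, the Cauchy--Schwarz inequality and \eqref{ap1}:
\[
\iint_{O_n\cap\{\teta_n\le L\}}|\nabla Y_n|^2\le C\iint_{O_n'}G_n+C_L\Big[\Big(\iint_{O_n'\setminus O_n}\Lambda_n\Big)^{1/2}+\eta_n^{1/6}+|O_n'|^{1/2}\Big].
\]
The functions $H_n$ and $f_n\dive\dot w$ converge in $L^1$, and $\limsup_n\|v_n\|^2_{L^2(O_n)}\le2Z$. Together with \eqref{sat}, this gives
\[
\iint_{O_n'}G_n\le\iint_{O_n}\xi_n+\sqrt{2Z}\,\|\Gamma_n\|_{L^2(O_n)}+\lambda+o(1).
\]
Finally, $\Gamma_n\le|\nabla Y_n|$ everywhere, and $\Gamma_n\le L^{a-\beta}|\nabla Y_n|$ on $\{\teta_n>L\}$. The lemma follows from \eqref{sat} and Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Since $N_n\subset O_n$ and $|\nabla f_n|\le C\Gamma_n$, Lemmas \ref{l:red}, \ref{l:diss} and \ref{l:grad} give
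\[
|W(t_1)-W(t_0)|\le CZ+C\sqrt Z\,\big(Z+X+L^{2a-2\beta}+C_L\sqrt\lambda\big)^{1/2}.
\]
The quantities $W$, $Z$ and $X$ do not depend on the subsequences chosen in this section. Let $\lambda\downarrow0$, then $L\to\infty$, and finally $t_0\downarrow0$.
\end{proof}

\section{\bf Two counterexamples}\label{s:6}

\subsection{The quasistatic system}
Without inertia, arbitrarily small thermal expansion can rule out continuous solutions. The mechanism is the adiabatic instability known from linearized analyses such as \cite{BB04}. The example uses traction conditions in place of the Dirichlet condition in \eqref{bc}.

Let $d=2$ and $f(\teta)=b\teta$ with $b>0$. Let $\bbC_\dev$ be a positive multiple of the identity, and let $K$ be the unit ball. The body is the strip $(0,1)\times\R$. It starts from a constant temperature $\teta_0>0$ and a constant stress $\sigma^0$ with
\[
|\sigma^0_\dev|=1,\qquad(\sigma^0_\dev)_{22}=-\gamma,\qquad0<\gamma\le\frac b{8(k+b^2\teta_0)} .
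\]
We take $F=H=0$. The faces are insulated and carry the traction $\sigma^0\nu$. The strip is compressed lengthwise, in the sense that $\teta$, $e$, $p$ and $u-u_0+t\,x_2\mathbf e_2$ are $1$-periodic in $x_2$.

The load is safe, since $\sigma^0+2\gamma\,\mathbf e_2\otimes\mathbf e_2$ has the same traction and lies strictly inside the elastic domain. The isothermal problem has a smooth solution with $\sigma\equiv\sigma^0$.

Write $\langle\cdot\rangle$ for the integral over a period cell, and $[\,\cdot\,]$ for the increment from time $0$ to time $t$. Dividing \eqref{heat} by $\teta$ gives the entropy balance. We require it only as the inequality
\begin{equation}\label{entropy}
[\langle\log\teta+b\tr e\rangle]\ge\int_0^t\langle|\dot p|/\teta\rangle .
\end{equation}

\begin{proposition}\label{p:qs}
On no interval $[0,T]$ does this problem have a solution with $\dive\sigma=0$ in which $\sigma$ and $\teta>0$ are continuous up to the boundary, $\dot p=\sigma_\dev|\dot p|$ as measures, and \eqref{entropy} holds.
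\end{proposition}

\begin{proof}
Equilibrium gives $\langle\sigma\rangle\mathbf e_1=\sigma^0\mathbf e_1$, so $[\langle\sigma\rangle]=s\,\mathbf e_2\otimes\mathbf e_2$ for some $s=s(t)$. The constraint $|\langle\sigma\rangle_\dev|\le1$ means $|s/2-\gamma|\le\gamma$. Hence $s\ge0$. With $m:=[\langle\tr e\rangle]$, the constitutive law then gives
\[
b[\langle\teta\rangle]\le km,\qquad[\langle e_{22}\rangle]\ge m/2 .
\]
Let $\mathcal P:=\int_0^t\langle|\dot p|\rangle$. For small $t$ we have $\teta\le2\teta_0$ and $(\sigma_\dev)_{22}\ge-2\gamma$. By \eqref{entropy} and the concavity of the logarithm,
\[
\frac{\mathcal P}{2\teta_0}\le\Big(\frac k{b\teta_0}+b\Big)m,
\]
so that $m\ge4\gamma\mathcal P$. Therefore $-t=[\langle e_{22}+p_{22}\rangle]\ge m/2-2\gamma\mathcal P\ge0$, a contradiction.
\end{proof}

\subsection{Temperature-dependent yield stress}
Theorem \ref{th:2} becomes false under any amount of thermal softening. The construction is inspired by examples in parabolic potential theory \cite{KW82}.

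Let $\Omega=(0,1)^d$, $\kappa=1$, $f=0$ and $\bbC=\bbD=\mathrm{Id}$. Replace $K$ by the ball of radius $\varkappa(\teta)$, where $\varkappa$ is continuous, nonincreasing and nonconstant, with $\inf\varkappa>0$. Viscous solutions still exist, by the argument of Proposition \ref{p:exist} with $\teta\in L^1(Q_T)$ as the fixed point variable. Choose constants $0<\teta_0<\teta_*$ and $e_0\in\Md$ with
\[
\varkappa(\teta_*)<|e_0|<\varkappa(\teta_0).
\]
Take $w=u_0=e_0x$ and $\dot u_0=F=0$. The body is thus at rest, strictly inside the elastic range.

\begin{proposition}\label{p:soft}
There are $c>0$ and sequences $\eps_n\downarrow0$, $t_n\downarrow0$ and $0\le H_n\to0$ in $L^1$ such that, for large $n$, the corresponding viscous solutions satisfy
\[
\calQ(U_n(t))\le\calQ(U_0)-c\qquad\text{for all }t\ge t_n .
\]
In particular, no weak limit of $(U_n)$ attains $U_0$ continuously in $L^2$.
\end{proposition}

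\begin{proof}
\emph{Step 1: the heat sources.} Let $\ell:=4^{-n}$, $r:=2^{-n}\ell$, $t_n:=\ell^2$ and $\eps_n:=r^6$. For $0\le i<4^n$ and $\mathbf a\in\{0,1\}^n$ define
\[
I_{i,\mathbf a}:=i\ell+\ell\sum_{j=1}^na_j2^{-j}+(0,r),\qquad T_{\mathbf a}:=\ell^2\sum_{j=1}^na_j4^{-j}+(0,r^2/3).
\]
The intervals $I_{i,\mathbf a}$ tile $(0,1)$. Let $H_n:=3M/(nr^2)$ on the cells $T_{\mathbf a}\times I_{i,\mathbf a}\times(0,1)^{d-1}$, and $H_n:=0$ elsewhere, where $M$ will be fixed below. Then $\|H_n\|_{L^1}=M/n$.

Take a point in the cell $(i,\mathbf a)$ and an index $j$ with $a_j=1$. Consider the cells $(i,\mathbf a')$ with $a_l'=a_l$ for $l<j$ and $a_j'=0$. Together they release the heat $M\ell2^{-j}/n$. They do so within distance $2\ell2^{-j}$ in $x_1$, and earlier by a time between $\frac23\ell^24^{-j}$ and $\frac43\ell^24^{-j}$. The Neumann heat kernel of $(0,1)$ dominates the Gaussian kernel, so these cells raise the temperature at our point by at least $cM/n$.

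Different $j$ give disjoint families of cells, and $\xi_n\ge0$. For a large fixed $M$, we conclude that $\teta_n\ge\teta_*$ in every cell with $\sum_ja_j\ge n/2$. These are at least half of all cells.

\emph{Step 2: the dissipation.} Let $\gamma:=|e_0|-\varkappa(\teta_*)>0$. In the cells just found, the flow rule gives
\[
\big(p_n-E(u_n-u_0)\big):\frac{e_0}{|e_0|}=(e_0-e_n):\frac{e_0}{|e_0|}\ge\gamma-C\sqrt{\eps_n\xi_n}.
\]
Multiply by the tent function of height $1$ on $I_{i,\mathbf a}$, integrate by parts in space, and average over $T_{\mathbf a}$. Summing over these cells and using \eqref{vmech}, we obtain
\[
\frac\gamma4\le\iint_{Q_{t_n}}\Big(|\dot p_n|+\frac Cr|\dot u_n|+\frac C{r^2}\sqrt{\eps_n\xi_n}\Big)\le C\iint_{Q_{t_n}}\xi_n+C2^{-n}+Cr .
\]
Thus $\iint_{Q_{t_n}}\xi_n\ge c$ for large $n$. The claim follows from \eqref{vmech}, since here $g=A=0$.
\end{proof}

This proposition concerns stability. It does not exclude existence for the softening system with fixed data.

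\appendix
\section{Auxiliary results}

The first lemma is a version of the classical stress--strain duality inequality, cf.\ \cite{DDM06,BaM15}.

\begin{lemma}\label{l:dual}
Let $z\in L^2(\Omega;\R^d)$ and $\eta\in L^2(\Omega;\Ms)$, and let $\pi$ be an $\Md$-valued measure on $\overline\Omega$ with $E(z1_\Omega)=\eta1_\Omega+\pi$. If $s\in L^2(\Omega;\Ms)$, $\dive s\in L^2(\Omega;\R^d)$ and $s_\dev\in K$ a.e., then
\[
-\int_\Omega(\dive s\cdot z+s:\eta)\le\rR(\pi)(\overline\Omega).
\]
\end{lemma}

\begin{proof}
Take a smooth finite partition of unity $(\zeta_i)$ near $\overline\Omega$, subordinate to $\Omega$ and to Lipschitz charts of $\partial\Omega$. Choose mollifiers $\varrho_{i,j}\ge0$ that concentrate at the origin as $j\to\infty$, shifted inwards so that
\[
z_j:=\sum_i\varrho_{i,j}*(\zeta_iz1_\Omega)\in C_c^\infty(\Omega).
\]
Then $E(z_j)=\eta_j+\pi_j$, where
\[
\eta_j:=\sum_i\varrho_{i,j}*\big((\zeta_i\eta+z\odot\nabla\zeta_i)1_\Omega\big),\qquad\pi_j:=\sum_i\varrho_{i,j}*(\zeta_i\pi).
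\]
We have $(z_j,\eta_j)\to(z,\eta)$ in $L^2$. Since $\pi_j$ is trace-free, Jensen's inequality gives
\[
-\int_\Omega(\dive s\cdot z_j+s:\eta_j)=\int_\Omega s_\dev:\pi_j\le\int_\Omega\rR(\pi_j)\le\rR(\pi)(\overline\Omega).\qedhere
\]
\end{proof}

The second is a well-known trace inequality, cf.\ \cite{Maz11}.

\begin{lemma}\label{l:trace}
Let $\gamma,r_0\in(0,1]$, and let $V\ge0$ satisfy $\int_{B_r(x)}V\le C_0r^{d-2+\gamma}$ for all $x$ and all $r\le r_0$. Then, for every $y\in H^1(\Omega)$,
\[
\int_\Omega Vy^2\le C(\Omega,\gamma)\,C_0\,r_0^\gamma\int_\Omega\big(|\nabla y|^2+r_0^{-2}y^2\big).
\]
\end{lemma}

\begin{proof}
Extend $y$ to $\R^d$ by an operator that is bounded in $L^2$ and in $H^1$. For a.e.\ $x$, the value $y(x)$ differs from the mean of $y$ on $B_{r_0}(x)$ by at most $C\int_{B_{r_0}(x)}|\nabla y(x')||x-x'|^{1-d}\,\mathrm dx'$. By the Cauchy--Schwarz inequality,
\[
y(x)^2\le Cr_0^{-d}\int_{B_{r_0}(x)}y^2+Cr_0^{\gamma/2}\int_{B_{r_0}(x)}\frac{|\nabla y(x')|^2}{|x-x'|^{d-2+\gamma/2}}\,\mathrm dx' .
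\]
Integrate against $V$ and apply Fubini's theorem. It remains to note that, by summing over dyadic annuli,
\[
\int_{B_{r_0}(x')}V(x)|x-x'|^{2-d-\gamma/2}\,\mathrm dx\le CC_0r_0^{\gamma/2}.\qedhere
\]
\end{proof}

The last one is a Whitney-type covering lemma.

\begin{lemma}\label{l:cover}
Let $(O_n)$ be $\alpha$-thin and let $M\ge2$. There are $\eta_n\to0$ and, for large $n$, countable coverings of $O_n$ by balls $B(z_i,r_i)$, with $z_i\in O_n$ and $\sup_ir_i\to0$, such that the balls $\widehat B_i:=B(z_i,2Mr_i)$ have the following properties.
\begin{enumerate}
\item Their overlap is bounded by $C(d,M)$.
\item Their unions $O_n'$ form an $\alpha$-thin sequence.
\item Every time slice of $O_n\cap\widehat B_i$ has measure at most $C(d,M)\,\eta_nr_i^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s:=d-1+\alpha\le d$. Cover $O_n$ by balls $B(\omega_j,\rho_j)$ with $\sum_j\rho_j^s\le\eta_n^2$, where $0<\eta_n\to0$. Let $\mathsf m$ be the sum of the point masses $\rho_j^s$ placed at the centers $\omega_j$. Let $\mathcal G$ be the union of all balls $B(z,r)$ with $\mathsf m(B(z,r))>\eta_nr^s$.

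By Vitali's lemma, $\mathcal G$ has a covering by balls whose radii satisfy $\sum r^s\le5^s\eta_n$. So these sets form an $\alpha$-thin sequence. As soon as $\eta_n<3^{-s}$, the set $\mathcal G$ contains every $B(\omega_j,3\rho_j)$.

For $z\in O_n$ set $r(z):=\operatorname{dist}(z,\mathcal G^c)/(4M)$. These radii tend to zero uniformly, since $|\mathcal G|\to0$. Vitali's lemma gives points $z_i\in O_n$ such that, with $r_i:=r(z_i)$, the balls $B(z_i,r_i/5)$ are disjoint and the balls $B(z_i,r_i)$ cover $O_n$. Each $\widehat B_i$ lies in $\mathcal G$, and two such balls can meet only if the ratio of their radii is at most $3$. This proves (1) and (2).

Let $R:=5Mr_i$. The ball $B(z_i,R)$ is not contained in $\mathcal G$. Hence every $B(\omega_j,\rho_j)$ that meets it has $\rho_j<R$, and so $\omega_j\in B(z_i,2R)$. Summing over these $j$,
\[
\sum_j\rho_j^d\le R^{d-s}\,\mathsf m(B(z_i,2R))\le2^s\eta_nR^d,
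\]
which gives (3).
\end{proof}

\end{document}
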